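\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\proof{\noindent{\bf Proof: }}
\def\qed{\hfill{\vrule height7pt width6pt depth0pt}\medskip}
\def\bs{\mathrel{\prec\!\!\prec}}
\def\Bh{\mathrm{Bh}}
\def\ex{\mathrm{ex}}
\def\Tr{\mathrm{Tr}}
\def\1{{\bf 1}}
\def\D{{\cal D}}
\def\HH{{\cal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}

\title{Forbidden Berge hypergraphs on five rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a (0,1)-matrix $F$, let $\Bh(m,F)$ be the largest number of distinct columns in an $m$-rowed (0,1)-matrix that avoids $F$ as a Berge hypergraph. Anstee and Salazar classified the growth of $\Bh(m,F)$ for 5-rowed $F$ under a conjecture that turns out to be false. We give an unconditional classification. Either $\Bh(m,F)$ is bounded, or it is $\Theta(m^{\alpha})$ with $\alpha\in\{1,\frac32,2,\frac52,3,4,5\}$, or $F$ reduces to one of five matrices obtained from the wheel $K_{1,2,2}$ by filling at most three of its triangles. With three triangles filled we prove the bounds $\Omega(m^{17/8-\epsilon})$ and $O(m^{5/2}/(\log m)^{1/24})$. With one or two filled we prove the lower bound $\Omega(m^{2.015})$. The previous lower bound in these cases was $\Omega(m^{2.0002})$. The five exact exponents remain open.
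\end{abstract}

\section{Introduction}

We study how many columns a (0,1)-matrix can have when a 5-rowed Berge hypergraph is forbidden. The notion of a Berge hypergraph is due to Gerbner and Palmer \cite{GP}, and our notation follows Anstee and Salazar \cite{AS}. A (0,1)-matrix is \emph{simple} when its columns are distinct. We write $F\bs A$ when some submatrix of $A$ is entrywise at least some row and column permutation of $F$. The function $\Bh(m,F)$ is the largest number of columns in a simple $m$-rowed matrix $A$ for which $F\bs A$ fails.

We identify a column with the set of rows where it has a 1, and write $125$ for $\{1,2,5\}$. The $k\times t$ matrix of 1's is $t\cdot\1_k$. The vertex-edge incidence matrix of the 4-cycle is $C_4$, and $\1_1\times C_4$ is $C_4$ with a row of 1's added. The graph $G(F)$ has the rows of $F$ as vertices, two rows being adjacent when some column contains both. Its clique number and chromatic number are $\omega(G(F))$ and $\chi(G(F))$.

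Anstee and Salazar determined the order of $\Bh(m,F)$ for all $F$ with at most four rows. Their classification for five rows \cite[Theorem 5.1]{AS} assumes their conjecture that $\Bh(m,\1_1\times C_4)$ is $\Theta(m^2)$. A theorem of Mubayi \cite{Mu} shows that the true order is $m^{5/2}$. We claim no credit for this observation; see Anstee, Sali and Wu \cite{ASW}, Axenovich, Gerbner, Liu and Patk\'os \cite{AGLP} and Liu \cite{Liu} for closely related results. The failure of the conjecture reopens every case whose upper bound was deduced from it.

Those cases come from the wheel $K_{1,2,2}$. Take row 5 as its hub and rows $1,2,3,4$, in this order, as its rim. Each of its four triangles may be \emph{filled}, that is, made into a column. Up to symmetry this gives six matrices, which we list by their maximal columns:
$$\begin{array}{ll}
W_0=[12,23,34,14,15,25,35,45],\quad & W_1=[125,23,34,14,35,45],\\
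W_2=[125,235,34,14,45], & W_2'=[125,345,23,14],\\
W_3=[125,235,345,14], & W_4=[125,235,345,145].
\end{array}$$
In matrix form, the last two are
$$W_3=\left[\begin{array}{cccc}1&0&0&1\\1&1&0&0\\0&1&1&0\\0&0&1&1\\1&1&1&0\end{array}\right],\qquad
W_4=\left[\begin{array}{cccc}1&0&0&1\\1&1&0&0\\0&1&1&0\\0&0&1&1\\1&1&1&1\end{array}\right].$$
So $W_4$ is $\1_1\times C_4$ up to permutations.

The order of $\Bh(m,W_0)$ is that of $\ex(m,K_3,K_{1,2,2})$, the largest number of triangles in a wheel-free graph on $m$ vertices. Mubayi and Mukherjee \cite{MM} proved that this is $o(m^{5/2})$, and Calbet and Goenka improved the bound to $O(m^{5/2}/\sqrt{\log m})$ (see \cite{Go}). Goenka \cite{Go} recently gave the superquadratic lower bound $\Omega(m^{2.0002})$. For $W_1,W_2,W_2'$ and $W_3$, the best earlier bounds that we know of are the inherited ones, $\Omega(m^{2.0002})$ and $O(m^{5/2})$.

Our classification is Theorem~\ref{classify}. It shows that $W_0,\ldots,W_4$ account for all 5-rowed $F$ whose growth lies strictly between quadratic and cubic. Its main ingredients are the following new bounds:
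$$\begin{array}{ll}
\Bh(m,W_3)=\Omega(m^{17/8-\epsilon})\hbox{ for every }\epsilon>0\quad & \hbox{(Theorem~\ref{threelower})},\\[2pt]
\Bh(m,W_1)=\Omega(m^{2.015}) & \hbox{(Theorem~\ref{onelower})},\\[2pt]
\Bh(m,W_3)=O\bigl(m^{5/2}/(\log m)^{1/24}\bigr) & \hbox{(Theorem~\ref{threeupper})}.
\end{array}$$
We do not find the exact order for the five matrices other than $W_4$, and we do not improve the known bounds for $W_0$.

A \emph{downset} is a family of sets closed under taking subsets. A \emph{copy} of a simple matrix $F$ in a downset $\D$ is an injection from the rows of $F$ to the ground set that sends every column to a member of $\D$. The shifting argument of \cite[Lemma 1.5]{AS} gives the following.

\begin{lemma}\cite{AS}\label{shift}
If $F$ is simple, then $\Bh(m,F)$ is the largest size of a downset on $[m]=\{1,\ldots,m\}$ with no copy of $F$.
\end{lemma}

Our bounds can therefore also be read as bounds for the simplicial Tur\'an problem of Conlon, Piga and Sch\"ulke \cite{CPS}. Two consequences will be used often.

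\begin{remark}\label{under}
If $F,F'$ are simple matrices on the same rows and each column of $F$ is contained in a column of $F'$, then $\Bh(m,F)\le\Bh(m,F')$. In particular, for $W\in\{W_2,W_2'\}$,
$$\Bh(m,W_0)\le\Bh(m,W_1)\le\Bh(m,W)\le\Bh(m,W_3)\le\Bh(m,W_4).$$
\end{remark}

\begin{remark}\label{triples}
Let $W$ be one of the six wheel matrices and let $\HH$ be a family of triples on at most $m$ points. If the downset generated by $\HH$ has no copy of $W$, then $\Bh(m,W)\ge|\HH|$.
\end{remark}

\section{General results}

We begin with the results that we quote. The first collects those parts of \cite[Theorem 5.1]{AS} and its proof that make no use of the conjecture.

\begin{thm}\cite{AS}\label{old}
Let $F$ be a 5-rowed (0,1)-matrix and let $G=G(F)$.

\noindent(a) If $2\cdot\1_5\bs F$, then $\Bh(m,F)=\Theta(m^5)$. Otherwise, if $2\cdot\1_4\bs F$ or $\omega(G)=5$, then $\Bh(m,F)=\Theta(m^4)$. Otherwise, if $2\cdot\1_3\bs F$ or $\omega(G)=4$, then $\Bh(m,F)=\Theta(m^3)$.

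\noindent(b) If $2\cdot\1_2\bs F$ or $\chi(G)\ge3$, then $\Bh(m,F)=\Omega(m^2)$. Otherwise, if $G$ has a cycle, then $\Bh(m,F)=\Theta(m^{3/2})$. Otherwise, if $2\cdot\1_1\bs F$ or $\1_2\bs F$, then $\Bh(m,F)=\Theta(m)$. Otherwise $\Bh(m,F)=O(1)$.
\end{thm}

For a family $\HH$ of triples and a point $h$, the \emph{link} $L_h$ is the graph whose edges are the pairs $uv$ with $huv\in\HH$.

\begin{thm}\cite{Mu}\label{mubayi}
There are families of $\Omega(m^{5/2})$ triples on $m$ points in which no link contains a 4-cycle.
\end{thm}

\begin{thm}\cite{Go}\label{goenka}
For all large $m$ there is a $K_{1,2,2}$-free graph with $m$ vertices and at least $m^{2.0002}$ triangles.
\end{thm}

The next lemma, a form of the Reduction Lemma of \cite{AS}, disposes of repeated columns.

\begin{lemma}\label{reduce}
Suppose that the columns of $F$ of sum at least 3 are distinct. Let $F^*$ be the simple matrix formed by the distinct columns of $F$. Then
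$$\Bh(m,F^*)\le\Bh(m,F)\le\Bh(m,F^*)+O(m^2).$$
\end{lemma}

\proof The first inequality is clear. Let $F$ have $\ell$ columns and let $A$ be a simple $m$-rowed matrix avoiding $F$. Whenever a set of at most two rows is contained in at least one but fewer than $\ell$ columns, delete those columns. No set is used twice, so $O(m^2)$ columns are deleted in all. Call the resulting matrix $A'$.

Suppose that $F^*\bs A'$. Keep the columns of $A'$ that cover the columns of $F^*$ of sum at least 3. The image of any other column of $F$ lies in some column of $A'$, and hence in at least $\ell$ of them. These remaining columns of $F$ can thus be covered one at a time by unused columns of $A'$. This gives $F\bs A$, a contradiction. \qed

\begin{lemma}\label{links}
Let $\D$ be a downset on $[m]$ with no copy of $W_4$, and let $\HH$ be its family of triples. Write $d(u,v)$ for the number of triples containing two distinct points $u,v$. Then no link contains a 4-cycle, $|\D|\le 2|\HH|+O(m^2)$, and for every $h$,
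$$\sum_{v\ne h} d(h,v)^2\le 2m^2,\qquad \sum_{v\ne h} d(h,v)\le\sqrt2\,m^{3/2}.$$
\end{lemma}

\proof A 4-cycle in a link is a copy of $W_4$. If a triple $huv$ lay in two 4-sets $huvw$ and $huvw'$ of $\D$, then $u,w,v,w'$ would be a 4-cycle in $L_h$. So $\D$ has no 5-set and has at most $|\HH|$ 4-sets.

The degree of $v$ in $L_h$ is $d(h,v)$. Two points have at most one common neighbour in $L_h$, so $\sum_v d(h,v)(d(h,v)-1)\le m^2$. Adding $\sum_v d(h,v)\le m^2$ gives the first inequality. The second follows by Cauchy--Schwarz. \qed

Our upper bound needs a partition of the vertices of a graph within whose parts most pairs of neighbourhoods are nearly uncorrelated. The lemma below is a version of the well-known conditioning argument used by Raghavendra and Tan \cite{RT}, among others.

Let $G$ be a graph on $[m]$. Put $g(u,z)=1$ if $uz$ is an edge and $g(u,z)=0$ otherwise. For nonempty $U\subseteq[m]$ let
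$$p_U(z)=\frac1{|U|}\sum_{u\in U}g(u,z),$$
$$\sigma_U(z,z')=\sum_{u\in U}\bigl(g(u,z)-p_U(z)\bigr)\bigl(g(u,z')-p_U(z')\bigr).$$

\begin{lemma}\label{partition}
For every integer $r\ge1$ there is a partition of $[m]$ into at most $2^r$ parts $U$ such that $\sum_U\sum_{z,z'}|\sigma_U(z,z')|\le m^3/\sqrt r$.
\end{lemma}

\proof Define the energy of a partition as $\sum_U\sum_z|U|p_U(z)^2$. It lies between $0$ and $m^2$. The term for $(U,z)$ is the squared length of the projection of $g(\cdot,z)\in\mathbb{R}^U$ onto the constant vectors.

Fix $z'$ and split every part according to adjacency with $z'$. For each old part $U$, the space onto which we project now also contains $g(\cdot,z')-p_U(z')$. This vector is orthogonal to the constants and has squared length at most $|U|$. So the energy rises by at least
$$\Delta(z')=\sum_U\sum_z\sigma_U(z,z')^2/|U|.$$
Start with a single part, and split as long as some $z'$ has $\Delta(z')>m^2/r$. There are fewer than $r$ steps. For the final partition and every $z'$, Cauchy--Schwarz gives
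$$\sum_U\sum_z|\sigma_U(z,z')|\le\bigl(\Delta(z')\,m^2\bigr)^{1/2}\le m^2/\sqrt r.$$
Summing over $z'$ completes the proof. \qed

\section{$5\times\ell$ Berge hypergraphs}

Here is the classification. It relies on three theorems proved in Section~\ref{wheel}.

\begin{thm}\label{classify}
Let $F$ be a $5\times\ell$ (0,1)-matrix and let $G=G(F)$. The growth of $\Bh(m,F)$ is given by the last of the following cases whose hypothesis holds.

\smallskip
\noindent(Constant Case) With no hypothesis, $\Bh(m,F)=O(1)$.

\noindent(Linear Case) If $2\cdot\1_1\bs F$ or $\1_2\bs F$, then $\Bh(m,F)=\Theta(m)$.

\noindent(Subquadratic Case) If $G$ has a cycle, then $\Bh(m,F)=\Theta(m^{3/2})$.

\noindent(Quadratic Case) If $2\cdot\1_2\bs F$ or $\chi(G)\ge3$, then $\Bh(m,F)=\Theta(m^2)$.

\noindent(Wheel Cases) If $G$ is $K_{1,2,2}$, then $\Bh(m,F)=\Theta(\Bh(m,W))$, where $W$ is the wheel matrix with the same filled triangles as $F$. For every $\epsilon>0$ we have the following bounds on $\Bh(m,W)$.
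$$\begin{array}{l|l|l}
W&\hbox{lower bound}&\hbox{upper bound}\\ \hline
\rule{0pt}{14pt}W_0&\Omega(m^{2.0002})&O(m^{5/2}/(\log m)^{1/24})\\
W_1,W_2,W_2'&\Omega(m^{2.015})&O(m^{5/2}/(\log m)^{1/24})\\
W_3&\Omega(m^{17/8-\epsilon})&O(m^{5/2}/(\log m)^{1/24})\\
W_4&\Omega(m^{5/2})&O(m^{5/2})
\end{array}$$

\noindent(Cubic Case) If $2\cdot\1_3\bs F$ or $\omega(G)=4$, then $\Bh(m,F)=\Theta(m^3)$.

\noindent(Quartic Case) If $2\cdot\1_4\bs F$ or $\omega(G)=5$, then $\Bh(m,F)=\Theta(m^4)$.

\noindent(Quintic Case) If $2\cdot\1_5\bs F$, then $\Bh(m,F)=\Theta(m^5)$.
\end{thm}

The lower bound for $W_0$ is Goenka's, and the upper bound for $W_0$ is weaker than that of Calbet and Goenka. The row for $W_4$ is also known.

\medskip
\proof Theorem~\ref{old}(a) settles the last three cases. So assume that $\omega(G)\le3$ and that $2\cdot\1_3\bs F$ fails. Then all column sums are at most 3, the columns of sum 3 are distinct, and Lemma~\ref{reduce} applies.

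Suppose first that $G$ is $K_{1,2,2}$. After relabelling the rows, the maximal columns of $F^*$ are the columns of one of the six wheel matrices $W$. Remark~\ref{under} gives $\Bh(m,F^*)=\Bh(m,W)$. This is $\Omega(m^2)$ by Theorem~\ref{old}(b), so $\Bh(m,F)=\Theta(\Bh(m,W))$.

The bounds for $W_4$ follow from Theorem~\ref{mubayi}, Remark~\ref{triples} and Lemma~\ref{links}. The lower bound for $W_0$ follows by applying Remark~\ref{triples} to the triangles of the graph in Theorem~\ref{goenka}. All other entries follow from Theorems~\ref{threelower}, \ref{onelower} and~\ref{threeupper}, together with Remark~\ref{under}.

Now suppose that $G$ is not $K_{1,2,2}$. By Theorem~\ref{old}(b) it remains to prove that $\Bh(m,F^*)=O(m^2)$. As $\omega(G)\le3$, no vertex meets every edge of the complement of $G$. So the complement contains a triangle or two disjoint edges. Hence $G$ is a subgraph of $K_{1,1,3}$, of the wheel minus a rim edge, or of the wheel minus a spoke. The maximal cliques of these three graphs form the matrices
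$$F_1=[145,245,345],\quad F_2=[125,235,345],\quad F_3=[125,235,14,34].$$
The columns of $F^*$ are cliques of $G$. By Remark~\ref{under} and Lemma~\ref{shift}, it suffices to show that a downset $\D$ with no copy of $F_i$ has $O(m^2)$ members, for $i=1,2,3$.

For $F_1$, each pair lies in at most two triples of $\D$, and so in at most four members of $\D$. This gives the bound.

For $F_2$ and $F_3$, the downset has no copy of $W_4$, so by Lemma~\ref{links} we need only count its family $\HH$ of triples. For $F_2$, no link has a path with three edges. The components of a link are then stars and triangles, so each link has at most $m$ edges.

For $F_3$, fix two points $u,w$. We claim that at most one pair $e$ has both $e\cup\{u\}$ and $e\cup\{w\}$ in $\HH$. If $e'$ were another, take $v\in e'\setminus e$. Then $e\cup\{u\}$, $e\cup\{w\}$, $uv$ and $wv$ would form a copy of $F_3$. Hence $\sum_e\binom{d(e)}2\le\binom m2$, where $d(e)$ counts the triples containing the pair $e$. Since $d(e)\le1+\binom{d(e)}2$, we obtain $3|\HH|\le2\binom m2$. \qed

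In particular, both ends of the range left open by the false conjecture are now characterized.

\begin{cor}
Let $F$ be 5-rowed with $\Bh(m,F)=o(m^3)$. Then $\Bh(m,F)=O(m^2)$ if and only if $G(F)$ is not $K_{1,2,2}$. Also $\Bh(m,F)=\Theta(m^{5/2})$ if and only if $\1_1\times C_4\bs F$.
\end{cor}

\section{Berge hypergraphs from the wheel}\label{wheel}

A copy of $W_3$ consists of a path with three edges in a link, together with a member of the downset containing both ends of the path. Our first construction gives each pair an integer label and keeps only triples with one fixed pattern of labels. This step goes back to Behrend \cite{Be} and to Ruzsa and Szemer\'edi \cite{RS}, and it is also used in \cite{Go}. The triples are defined by equations in the manner of Lazebnik and Mubayi \cite{LM}. The new ingredient is a system of equations and labels for which the alternating sum of labels along a path is a perfect square, see (\ref{square}).

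\begin{thm}\label{threelower}
For every $\epsilon>0$, $\Bh(m,W_3)=\Omega(m^{17/8-\epsilon})$.
\end{thm}

\proof Let $\theta$ be an algebraic integer of degree $d$ all of whose conjugates are real. The choice $\theta=2\cos(2\pi/p)$, with $p$ an odd prime, shows that $d$ can be arbitrarily large. Let $R=\mathbb{Z}[\theta]$, and let $\Tr:R\to\mathbb{Z}$ be the trace. For nonzero $\rho\in R$, the number $\Tr(\rho^2)$ is a sum of squares of nonzero reals, and so is positive.

Let $B(s)$ be the set of elements of $R$ whose coefficients in the basis $1,\theta,\ldots,\theta^{d-1}$ have absolute value at most $s$. For $s,s'\ge1$ we have $|B(s)|=\Theta(s^d)$ and $B(s)B(s')\subseteq B(O(ss'))$. Here and below, implied constants depend only on $\theta$.

Let $n$ be a large integer and let $C$ be a sufficiently large constant. Take three disjoint copies $X,Y,Z$ of the set of all $(v_0,v_1,v_2,v_3,v_4)\in R^5$ with
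$$v_0\in B(n),\quad v_1,v_2,v_3\in B(Cn^2),\quad v_1+v_2+v_3=0,\quad v_4\in B(Cn^3).$$
There are $O(n^{8d})$ points. For $x\in X$, $y\in Y$, $z\in Z$ write $i=x_0$, $j=y_0$, $k=z_0$. Let $\HH_0$ consist of the triples $xyz$ satisfying
\begin{equation}\label{system}
\begin{aligned}
x_1+y_1+z_1&=k(j-i),\\
x_2+y_2+z_2&=i(k-j),\\
x_3+y_3+z_3&=j(i-k),\\
x_4+y_4+z_4&=x_1j+y_2k+z_3i.
\end{aligned}
\end{equation}

To count solutions, choose freely $i,j,k\in B(n)$, then $x_1,x_2,y_1,y_2\in B(n^2)$, then $x_4,y_4\in B(n^3)$. This fixes $x_3$ and $y_3$, and (\ref{system}) then fixes $z_1,\ldots,z_4$. The first three right-hand sides sum to zero, so $z_1+z_2+z_3=0$. For $C$ large, all coordinates lie in the required ranges. Hence $|\HH_0|=\Omega(n^{17d})$.

Label the pairs by the traces of
\begin{align*}
Q_X(y,z)&=(jk-y_1-z_1)^2-2ky_4+2k^2y_2,\\
Q_Y(z,x)&=(ki-z_2-x_2)^2-2iz_4+2i^2z_3,\\
Q_Z(x,y)&=(ij-x_3-y_3)^2-2jx_4+2j^2x_1.
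\end{align*}
Each label is an integer of absolute value $O(n^4)$. So there is a subfamily $\HH\subseteq\HH_0$ with $|\HH|=\Omega(n^{17d-12})$ on which each of the three labels is constant.

Suppose that the downset generated by $\HH$ has a copy of $W_3$. The simultaneous substitutions $x\to y\to z\to x$, $i\to j\to k\to i$ and $1\to2\to3\to1$ (in the subscripts) preserve (\ref{system}) and permute $Q_X,Q_Y,Q_Z$ cyclically. We may therefore assume that the hub is a point $x\in X$. The path in its link alternates between $Y$ and $Z$. So there are $y\ne y'$ in $Y$ and $z\ne z'$ in $Z$ such that $xy'z$, $xyz$ and $xyz'$ lie in $\HH$, and the pair $y'z'$ lies in a triple of $\HH$.

Put $a=y'_0-j$ and $b=z'_0-k$. By (\ref{system}), the points $x,z$ and the coordinate $y_0$ determine $y$, so $a\ne0$. In the same way $b\ne0$. Subtracting the equations for $xyz$ from those for $xy'z$ gives
$$y_2'-y_2=-ia,\qquad y_4'-y_4=x_1a+(y_2'-y_2)k=(x_1-ik)a.$$

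For a function $f$ on $Y\times Z$ write
$$\partial f=f(y',z')-f(y',z)-f(y,z')+f(y,z).$$
Let $E(y,z)=y_0z_0-y_1-z_1$, so that $\partial E=ab$. Put $e=x_1+ik$. The first equation of (\ref{system}), applied to our three triples, gives
$$E(y,z)=E(y',z)=e,\qquad E(y,z')=e+ib.$$
Hence $E(y',z')=e+ib+ab$. The three terms of $Q_X$ now satisfy
\begin{align*}
\partial(E^2)&=a^2b^2+2ab(e+ib),\\
\partial(z_0y_4)&=ab(e-2ik),\\
\partial(z_0^2y_2)&=-ab(2ik+ib).
\end{align*}
Therefore
\begin{equation}\label{square}
\partial Q_X=\partial(E^2)-2\,\partial(z_0y_4)+2\,\partial(z_0^2y_2)=(ab)^2,
\end{equation}
and $\Tr(\partial Q_X)>0$. But the four pairs $yz,y'z,yz',y'z'$ all lie in triples of $\HH$ and so have the same label. This gives $\Tr(\partial Q_X)=0$, a contradiction.

Given $m$, take $n=\Theta(m^{1/(8d)})$ so that there are at most $m$ points. Remark~\ref{triples} gives $\Bh(m,W_3)=\Omega(m^{17/8-3/(2d)})$. Now choose $d\ge3/(2\epsilon)$. \qed

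The proof used all three filled triangles. With only one we turn to a distance graph on the cube, of the kind studied by Frankl and R\"odl \cite{FR}. To avoid $W_1$ it is enough to discard each triangle that lies in a wheel, and its edges may stay. This makes random sampling effective.

\begin{thm}\label{onelower}
Let $\phi=(1+\sqrt5)/2$ and
$$\gamma=\frac{\log(216\,\phi^{-15/2})}{\log(8\,\phi^{-5/2})}=2.0152\ldots.$$
Then $\Bh(m,W_1)=\Omega(m^{\gamma}/(\log m)^2)$. In particular $\Bh(m,W_1)=\Omega(m^{2.015})$.
\end{thm}

\proof Let $X,Y,Z$ be disjoint copies of $\{0,1\}^{3n}$. Form a graph $\Gamma$ by joining two points in different classes when their Hamming distance is $2n$.

The three distances in a triangle $xyz$ sum to $6n$, and each of the $3n$ coordinates contributes $0$ or $2$ to this sum. So $x,y,z$ are not all equal in any coordinate. Let $P_x$ be the set of coordinates where $x$ differs from both $y$ and $z$, and define $P_y,P_z$ likewise. These sets partition $[3n]$, and the distances force each to have size $n$. Conversely, a point $x$ and such a partition determine a triangle. The number of triangles is therefore
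$$T=8^n\frac{(3n)!}{(n!)^3},\qquad\hbox{so that}\qquad \frac{216^n}{(3n+1)^2}\le T\le216^n.$$

Fix a triangle $xyz$. We count the wheels in $\Gamma$ that have hub $x$ and rim edge $yz$. The rim has the form $y,z,y',z'$ with $y'\in Y$ and $z'\in Z$. Let $A$ be the set of coordinates where $y'$ differs from $y$, and $B$ the set where $z'$ differs from $z$.

On $P_y$ the points $x$ and $z$ agree, so the triangle $xy'z$ forces $A\subseteq P_x\cup P_z$. Since $y'$ is at distance $2n$ from $x$, we have $|A\cap P_x|=|A\cap P_z|$. Likewise $B\subseteq P_x\cup P_y$ and $|B\cap P_x|=|B\cap P_y|$. Finally $A\cap B=\emptyset$, since $x,y',z'$ would all agree in a coordinate of $A\cap B\subseteq P_x$. So the number of these wheels is at most
$$\sum_{\alpha+\beta\le n}\frac{n!}{\alpha!\,\beta!\,(n-\alpha-\beta)!}\binom n\alpha\binom n\beta
\le(1+\phi^{-1})^{2n}(1+2\phi)^n=\phi^{5n}.$$
Here we used $\binom n\alpha\le\phi^{\alpha}(1+\phi^{-1})^n$, the multinomial theorem, and the identities $1+\phi^{-1}=\phi$ and $1+2\phi=\phi^3$. Allowing any of its vertices to be the hub, each triangle lies in at most $3\phi^{5n}$ wheels.

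Keep each point independently with probability $p=\frac13\phi^{-5n/2}$. Let $\HH$ be the family of surviving triangles that lie in no surviving wheel. The downset generated by $\HH$ has no copy of $W_1$, and
$$\mathbb{E}|\HH|\ge p^3T-3\phi^{5n}p^5T=\tfrac23p^3T.$$
The number of surviving points has mean $\mu=(8\phi^{-5/2})^n$. By Chernoff's bound it exceeds $2\mu$ with probability at most $e^{-\mu/3}$, which is $o(p^3)$. Since always $|\HH|\le T$, for large $n$ some outcome has at most $2\mu$ points and
$$|\HH|\ge\tfrac12p^3T=\Omega\bigl((216\,\phi^{-15/2})^n/n^2\bigr).$$
Take the largest $n$ with $2\mu\le m$ and apply Remark~\ref{triples}. \qed

We turn to the upper bound. The proof for $W_0$ in \cite{MM} uses the fact that a wheel-free graph has few triangles. A downset avoiding $W_3$ may have many unfilled triangles, so we argue instead inside a single link, with Lemma~\ref{partition} in place of a regularity lemma. A regularity method for triple systems with 4-cycle-free links is developed in \cite{BRRS}, but we shall not need it.

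\begin{thm}\label{threeupper}
$\Bh(m,W_3)=O\bigl(m^{5/2}/(\log m)^{1/24}\bigr)$.
\end{thm}

\proof Let $\D$ be a downset on $[m]$ with no copy of $W_3$, and hence none of $W_4$. Let $G$ be its graph of pairs and $\HH$ its family of triples, and write $|\HH|=cm^{5/2}$. By Lemma~\ref{links} we have $c<1$, and it suffices to prove that $c=O((\log m)^{-1/24})$. So assume that $m$ is large and $c\ge(\log m)^{-1/24}$.

Apply Lemma~\ref{partition} to $G$ with $r=\lfloor\frac18\log_2m\rfloor$. There are at most $m^{1/8}$ parts. Let $U(u)$ denote the part containing $u$.

\medskip
\noindent{\bf Step 1: choosing a link.}
Call $(z,U)$ \emph{admissible} if $|U|\ge m^{3/4}$ and $p_U(z)\ge c^2$. The number of ordered pairs $(z,u)$ with $zu\in G$ and $(z,U(u))$ inadmissible is at most $c^2m^2+m^{15/8}\le2c^2m^2$. By Lemma~\ref{links}, the sum of $d(z,u)^2$ over all ordered pairs is at most $2m^3$. By Cauchy--Schwarz, these pairs extend to at most $2cm^{5/2}$ ordered triples $(h,z,u)$ of $\HH$, out of $6cm^{5/2}$ in all.

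So some link $L=L_h$ has at least $4cm^{3/2}$ ordered edges $(z,u)$ with $(z,U(u))$ admissible. Fix this link, and let $d_U(z)$ be the number of neighbours of $z$ in $U$ in the graph $L$.

\medskip
\noindent{\bf Step 2: removing large degrees.}
As $L$ has no 4-cycle, $\sum_zd_U(z)(d_U(z)-1)\le|U|^2$. Suppose that $|U|\ge m^{3/4}$. If $d_U(z)>|U|/(c\sqrt m)$, then $d_U(z)-1\ge|U|/(2c\sqrt m)$. The sum of $d_U(z)$ over such $z$ is therefore at most $2c\sqrt m\,|U|$. Put
$$Z_U=\{z:(z,U)\hbox{ is admissible and }d_U(z)\le|U|/(c\sqrt m)\},$$
and let $t(z)$ be the sum of $d_U(z)$ over the parts $U$ with $z\in Z_U$. Then
$$\sum_zt(z)\ge4cm^{3/2}-2cm^{3/2}=2cm^{3/2}.$$

\medskip
\noindent{\bf Step 3: counting paths.}
For a point $y$ and a part $U$, let $Z(y,U)$ be the set of $L$-neighbours of $y$ in $Z_U$. Let $D(y,U)$ be the set of $u\in U\setminus\{y\}$ that have an $L$-neighbour in $Z(y,U)$. A path $y,z,u$ in $L$ is determined by its ends, so convexity gives
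$$\sum_{y,U}|D(y,U)|\ge\sum_zt(z)(t(z)-1)\ge3c^2m^2.$$
Call $(y,U)$ \emph{rich} if $|D(y,U)|\ge c^2|U|$. The rich pairs contribute at least $2c^2m^2$ to the left-hand side. Each $z\in Z_U$ has at most $|U|/(c\sqrt m)$ $L$-neighbours in $U$, so every rich pair has $|Z(y,U)|\ge c^3\sqrt m$.

\medskip
\noindent{\bf Step 4: using the forbidden matrix.}
For $u\in U$ define
$$f_{y,U}(u)=\sum_{z\in Z(y,U)}\bigl(g(u,z)-p_U(z)\bigr).$$
Let $u\in D(y,U)$, and let $z\in Z(y,U)$ be its $L$-neighbour. If $u$ were adjacent in $G$ to another $z'\in Z(y,U)$, then $huz$, $hzy$, $hyz'$ and $uz'$ would form a copy of $W_3$. So $u$ has exactly one $G$-neighbour in $Z(y,U)$. When $(y,U)$ is rich, it follows that
$$f_{y,U}(u)\le1-c^2|Z(y,U)|\le1-c^5\sqrt m\le-\tfrac12c^5\sqrt m.$$
Consequently
$$S=\sum_{y,U}\sum_{u\in U}f_{y,U}(u)^2\ge2c^2m^2\cdot\tfrac14c^{10}m=\tfrac12c^{12}m^3.$$

On the other hand, expanding the square gives
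$$S=\sum_U\sum_y\sum_{z,z'\in Z(y,U)}\sigma_U(z,z').$$
For a given $U$, each ordered pair $z\ne z'$ occurs for at most one $y$, since $L$ has no 4-cycle. These terms total at most $m^3/\sqrt r$, by the choice of the partition. The terms with $z=z'$ total at most $\sum_U|U|\sum_{z\ne h}d(h,z)\le\sqrt2\,m^{5/2}$, by Lemma~\ref{links}. Thus $\frac12c^{12}\le r^{-1/2}+\sqrt2\,m^{-1/2}$, and so $c=O((\log m)^{-1/24})$. \qed

\section{Conjecture and Problems}

To determine the order of $\Bh(m,F)$ for every 5-rowed $F$, it is now necessary and sufficient to do so for $W_0,W_1,W_2,W_2'$ and $W_3$. Theorem~\ref{classify} shows that none of these has order $m^2$ or $m^{5/2}$, but it leaves a polynomial gap for each. We expect that the saving in Theorem~\ref{threeupper} can be made a power of $m$.

\begin{conj}
There is an $\eta>0$ such that $\Bh(m,W_3)=O(m^{5/2-\eta})$.
\end{conj}

This would also give a power saving for $\ex(m,K_3,K_{1,2,2})$. Our proof cannot reach it, since the partition has up to $2^r$ parts and so $r$ must be $O(\log m)$.

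We have no reason to believe that the exponent $17/8$ is optimal. It would be interesting to know whether the triples and labels of Theorem~\ref{threelower} can be built with fewer or smaller coordinates. We also do not know whether any two of the five matrices have different growth rates. Is $\Bh(m,W_3)$ larger than $\Bh(m,W_0)$ by a power of $m$?

\end{document}
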